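\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{example}{Example}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}

\title{A short proof of the diamagnetic criterion for the magnetic Hodge Laplacian on differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Egidi, Gittins, Habib and Peyerimhoff showed that the diamagnetic inequality can fail for differential forms, and determined when this happens for small Killing potentials. We give a short proof that needs no Bochner formula, no perturbation theory and no explicit eigenvalue. It also gives an explicit range for the potential, and shows that every non-zero Killing field on a round sphere $\Sph^n$ is a counterexample in every degree $1\le p\le n-1$.
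\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

Let $(M^n,g)$ be a closed Riemannian manifold, and identify $1$-forms with vector fields by means of $g$. A smooth real $1$-form $\alpha$ determines the \emph{magnetic Hodge Laplacian}
$$
\Delta^\alpha=d^\alpha\delta^\alpha+\delta^\alpha d^\alpha,
\qquad d^\alpha=d+i\alpha\wedge,\qquad \delta^\alpha=\delta-i\alpha\lrcorner,
$$
on the space $\Omega^p(M,\CC)$ of smooth complex $p$-forms. For $\alpha=0$ this is the Hodge Laplacian $\Delta$. We write $(\cdot,\cdot)$ for the $L^2$-product, linear in the first argument. Since $\delta^\alpha$ is the formal adjoint of $d^\alpha$, the elliptic operator $\Delta^\alpha$ has the lowest eigenvalue
\begin{equation}\label{eq:rayleigh}
\lambda^\alpha_{1,p}(M)=\min_{\|\omega\|_2=1}(\Delta^\alpha\omega,\omega)\ \ge\ 0.
\end{equation}
The \emph{diamagnetic inequality} is the assertion $\lambda^\alpha_{1,p}(M)\ge\lambda_{1,p}(M)$, where $\lambda_{1,p}(M):=\lambda^0_{1,p}(M)$. It is always true for $p=0$.

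Egidi, Gittins, Habib and Peyerimhoff \cite{EGHP} list nine results on $\Delta^\alpha$ without ranking them. Eight extend known properties of the scalar magnetic Laplacian or of $\Delta$. The remaining one, their item (g), is a new phenomenon: the diamagnetic inequality fails for forms, and for small Killing potentials there is an exact criterion for its failure. We take this as their main theorem and state it in full as Theorem \ref{thm:main}.

Our proof has three steps.
\begin{itemize}
\item[(a)] We expand $\Delta^{t\xi}$ in powers of $t$, which gives the upper bound of \cite{EGHP} for an arbitrary $1$-form $\xi$ (see Lemma \ref{lem:expand}).
\item[(b)] For $\xi$ Killing, we bound $\lambda_{1,p}^{t\xi}(M)$ on both sides. The criterion follows, with explicit ranges of $t$ (see Theorem \ref{thm:twosided} and Corollary \ref{cor:criterion}).
\item[(c)] We use symmetry alone to show that the inequality fails on $\Sph^n$ for every non-zero Killing field and all $1\le p\le n-1$ (see Corollary \ref{cor:sphere}).
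\end{itemize}
The only analytic tools are \eqref{eq:rayleigh} and the decomposition of $L^2$ into finite-dimensional eigenspaces of $\Delta$. Appendix \ref{sec:bochner}, which the proof does not use, derives the Bochner--Weitzenb\"ock formula and the Gallot--Meyer estimate of \cite{EGHP} from the same expansion. We do not treat the other results of that paper.

\section{Review of the diamagnetic inequality for differential forms}

Fix $0\le p\le n$. Throughout, $\lambda:=\lambda_{1,p}(M)$, and $E\subset\Omega^p(M,\CC)$ is the corresponding eigenspace of $\Delta$. The Lie derivative along $\xi$ is denoted by $\cL_\xi$. We cite \cite{EGHP} by the numbering of its arXiv version.

\begin{theorem}[{\cite[Thm. 4.4, Cor. 4.5 and Cor. 4.6]{EGHP}}]\label{thm:main}
Let $(M^n,g)$ be closed and let $\xi$ be a real $1$-form.
\begin{itemize}
\item[(a)] For all $t\in\RR$ and all $\omega\in E$ with $\|\omega\|_2=1$,
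$$
\lambda^{t\xi}_{1,p}(M)\le\lambda+2t\,{\rm Im}(\cL_\xi\omega,\omega)+t^2\|\xi\|_\infty^2.
$$
\item[(b)] Let $\xi$ be Killing. If $\cL_\xi E\ne0$, then $\lambda^{t\xi}_{1,p}(M)<\lambda$ for small $t>0$. If $\cL_\xi E=0$, then $\lambda^{t\xi}_{1,p}(M)\ge\lambda$ for small $|t|$.
\item[(c)] For the Hopf field $\xi(z)=iz$ on the unit sphere $\Sph^3\subset\CC^2$, we have $\lambda^{t\xi}_{1,1}(\Sph^3)<\lambda_{1,1}(\Sph^3)$ for small $t>0$.
\end{itemize}
\end{theorem}

The original proof of (b) specializes a magnetic Bochner--Weitzenb\"ock formula to Killing potentials and shows that $\Delta^{t\xi}$ preserves ${\rm Ker}\,\cL_\xi$. It then follows the eigenforms and eigenvalues in $t$, using the analytic perturbation theorem \cite[Thm. VII.3.9]{Ka}. Part (c) relies on the known spectrum of $\Sph^3$ on $1$-forms \cite{Paq} and on an explicit eigenform. Later, Chakradhar, Gittins, Habib and Peyerimhoff \cite{CGHP} obtained Steklov analogues of (a) and (c) and computed magnetic spectra on $\Sph^1$ and $\Sph^3$. We know of no other proof of (b).

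Several ingredients below are not new. Formula \eqref{eq:expand} is the imaginary counterpart of Witten's deformation formula \cite{Wi}. For closed $\xi$ it appears in \cite[Sect. 2.1.2]{AKL}, and its integrated form \eqref{eq:form} is how \cite{EGHP} proves (a). The use of an eigenvector of $\cL_\xi|_E$ as a test form is also taken from \cite{EGHP}. Diagonalizing an operator together with a generator of its symmetries is the textbook treatment of the Zeeman effect.

The simplification comes from two observations. First, the positivity of $\Delta^{s\xi}$ for \emph{all} $s$ controls the whole upper spectrum through a discriminant, and this replaces perturbation theory. Second, the invariance of $E$ under isometries is all that one needs to know about the sphere.

\section{The magnetic Hodge Laplacian and the Lie derivative}

\begin{lemma}\label{lem:expand}
For every real $1$-form $\xi$ and every $t\in\RR$,
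\begin{equation}\label{eq:expand}
\Delta^{t\xi}=\Delta+it(\cL_\xi^*-\cL_\xi)+t^2|\xi|^2,
\end{equation}
where $\cL_\xi^*$ is the formal adjoint of $\cL_\xi$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\xi\wedge$ and $\iota=\xi\lrcorner=\varepsilon^*$. Multiplying out gives
$$
\Delta^{t\xi}=\Delta+it(\varepsilon\delta+\delta\varepsilon)-it(d\iota+\iota d)+t^2(\varepsilon\iota+\iota\varepsilon).
$$
The second bracket is $\cL_\xi$ by Cartan's formula, the first is its adjoint, and the third is $|\xi|^2$.
\end{proof}

Pairing \eqref{eq:expand} with $\omega\in\Omega^p(M,\CC)$, we obtain
\begin{equation}\label{eq:form}
(\Delta^{t\xi}\omega,\omega)=(\Delta\omega,\omega)+2t\,{\rm Im}(\cL_\xi\omega,\omega)+t^2\int_M|\xi|^2|\omega|^2d\mu_g.
\end{equation}
By \eqref{eq:rayleigh}, this proves Theorem \ref{thm:main}(a).

\section{Eigenvalue estimates for Killing potentials}

\subsection{A two-sided estimate}

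Let $\mu$ be the smallest eigenvalue of $\Delta$ on $p$-forms that is strictly larger than $\lambda$.

\begin{theorem}\label{thm:twosided}
Let $\xi$ be a Killing field on a closed manifold $(M^n,g)$. Set $a=\|\xi\|_\infty$, and let $b$ be the $L^2$-operator norm of $\cL_\xi|_E$. Then
\begin{align}
\lambda^{t\xi}_{1,p}(M)&\le\lambda-2b|t|+a^2t^2 &&\text{for all } t\in\RR,\label{eq:upper}\\
\lambda^{t\xi}_{1,p}(M)&\ge\lambda-2b|t|+t^2\min_M|\xi|^2 &&\text{if } 2a|t|\le\frac{\mu-\lambda}{\sqrt\mu}.\label{eq:lower}
\end{align}
\end{theorem}

\begin{proof}
The flow of $\xi$ consists of isometries, so it preserves the $L^2$-product and commutes with $\Delta$. Hence $\cL_\xi^*=-\cL_\xi$, and $\cL_\xi$ preserves each eigenspace of $\Delta$. Diagonalizing it on these finite-dimensional spaces gives an orthonormal Hilbert basis $(\omega_j)$ of smooth $p$-forms with
$$
\Delta\omega_j=\lambda_j\omega_j,\qquad \cL_\xi\omega_j=i\beta_j\omega_j,\qquad\beta_j\in\RR.
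$$
In particular, $b=\max\{|\beta_j|:\lambda_j=\lambda\}$. Choose $j$ attaining this maximum. One of the forms $\omega=\omega_j$ and $\omega=\overline{\omega_j}$ satisfies $t\,{\rm Im}(\cL_\xi\omega,\omega)=-b|t|$, and inserting it in \eqref{eq:form} gives \eqref{eq:upper}.

For the lower bound, let $\omega$ be smooth and put $c_j=(\omega,\omega_j)$. By \eqref{eq:form} and Parseval's identity,
\begin{equation}\label{eq:diagonal}
(\Delta^{t\xi}\omega,\omega)=\sum_j(\lambda_j+2t\beta_j)|c_j|^2+t^2\int_M|\xi|^2|\omega|^2d\mu_g.
\end{equation}
It therefore suffices to show that $\lambda_j+2t\beta_j\ge\lambda-2b|t|$ for every $j$. This is clear if $\lambda_j=\lambda$, so let $\lambda_j\ge\mu$. For every $s\in\RR$,
$$
0\le(\Delta^{s\xi}\omega_j,\omega_j)\le\lambda_j+2s\beta_j+a^2s^2.
$$
The discriminant of the right-hand side is thus non-positive, that is, $|\beta_j|\le a\sqrt{\lambda_j}$. As $\sqrt{\lambda_j}\le\lambda_j/\sqrt\mu$, the assumption on $t$ yields
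$$
\lambda_j+2t\beta_j\ \ge\ \lambda_j\Big(1-\frac{2a|t|}{\sqrt\mu}\Big)\ \ge\ \lambda_j\,\frac{\lambda}{\mu}\ \ge\ \lambda .
$$
This proves \eqref{eq:lower}.
\end{proof}

Using \eqref{eq:upper} when $b>0$ and \eqref{eq:lower} when $b=0$, we obtain Theorem \ref{thm:main}(b) in the following quantitative form.

\begin{corollary}\label{cor:criterion}
Let $\xi$ be Killing. If $\cL_\xi E\ne0$, then $\lambda^{t\xi}_{1,p}(M)<\lambda$ whenever $0<|t|<2b/a^2$. If $\cL_\xi E=0$, then $\lambda^{t\xi}_{1,p}(M)\ge\lambda$ whenever $2a|t|\le(\mu-\lambda)/\sqrt\mu$.
\end{corollary}

When $|\xi|$ is constant, the bounds \eqref{eq:upper} and \eqref{eq:lower} coincide and determine the eigenvalue. The range of $t$ in \eqref{eq:lower} cannot be enlarged in general.

\begin{example}[The circle]
Let $M=\RR/2\pi\ZZ$, $\xi=d\theta$ and $p\in\{0,1\}$. Then $\lambda=b=0$ and $\mu=a=1$, so Theorem \ref{thm:twosided} gives $\lambda_{1,p}^{t\xi}(M)=t^2$ for $|t|\le\frac12$. The spectrum of $\Delta^{t\xi}$ is $\{(k+t)^2:k\in\ZZ\}$, whose minimum is smaller than $t^2$ as soon as $|t|>\frac12$.
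\end{example}

\subsection{The diamagnetic inequality fails on round spheres}

Theorem \ref{thm:main}(c) is a special case of the next result, with $n=3$ and $p=1$. The proof combines two classical facts, which we verify along the way: $\mathfrak{so}(n+1)$ is irreducible under ${\rm O}(n+1)$, and $\Sph^n$ has no non-zero rotation-invariant $p$-form for $0<p<n$.

\begin{corollary}\label{cor:sphere}
Let $\xi\ne0$ be a Killing field on the round sphere $\Sph^n$, and let $1\le p\le n-1$. Then $\lambda^{t\xi}_{1,p}(\Sph^n)<\lambda_{1,p}(\Sph^n)$ for all small $t\ne0$.
\end{corollary}

\begin{proof}
The Killing fields of $\Sph^n\subset\RR^{n+1}$ are the maps $x\mapsto Ax$ with $A$ skew-symmetric. Let $\mathfrak k$ be the vector space of those $A$ whose Lie derivative vanishes on $E$. By Corollary \ref{cor:criterion}, it suffices to show that $\mathfrak k=0$. Since isometries preserve $E$, the space $\mathfrak k$ is stable under conjugation by ${\rm O}(n+1)$.

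Suppose that some $A\in\mathfrak k$ has an entry $A_{rs}\ne0$. Let $R_r$ be the reflection that reverses the $r$-th coordinate. The map $B\mapsto\frac12(B-R_rBR_r)$ preserves $\mathfrak k$; it keeps the $r$-th row and column of $B$ and sets all other entries to zero. Applying it to $A$, first with $r$ and then with $s$, leaves a non-zero generator of the rotations in the $(r,s)$-plane. By conjugation, $\mathfrak k$ contains the generators of the rotations in every $2$-plane. So each $\omega\in E$ is invariant under all these rotations.

Let $e_1,\dots,e_n$ be any orthonormal basis of any tangent space $T_x\Sph^n$. The rotation by $\pi$ in the plane of $e_p$ and $e_{p+1}$ fixes $x,e_1,\dots,e_{p-1}$ and reverses $e_p$. Hence $\omega_x(e_1,\dots,e_p)=0$. This forces $E=0$, a contradiction.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\appendix

\section{Two further consequences of the expansion}\label{sec:bochner}

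In \cite{EGHP}, the Killing case of \eqref{eq:expand} is deduced from the magnetic Bochner--Weitzenb\"ock formula. Here we go in the opposite direction.

\subsection{The magnetic Bochner formula}

Let $\nabla$ be the Levi-Civita connection, $R$ its curvature, and $\{e_j\}$ a local orthonormal frame. The classical Weitzenb\"ock formula (see \cite{Pet}) states that
$$
\Delta=\nabla^*\nabla+\cB^{[p]},\qquad \cB^{[p]}=\sum_{j,k}e_k\wedge e_j\lrcorner R(e_j,e_k).
$$
An endomorphism $T$ of $TM$ acts on $p$-forms by $T^{[p]}=\sum_ke_k\wedge(Te_k)\lrcorner$, and $(T^{[p]})^*=(T^*)^{[p]}$. Put $A^\alpha X=X\lrcorner d\alpha$. The connection $\nabla^\alpha=\nabla+i\alpha\otimes$ has curvature $R+i\,d\alpha$. Substituting this for $R$ in $\cB^{[p]}$ gives the magnetic Bochner operator
$$
\cB^{[p],\alpha}=\cB^{[p]}-i(A^\alpha)^{[p]}.
$$

\begin{theorem}[{\cite[Thm. 3.4]{EGHP}}]\label{thm:bochner}
On any Riemannian manifold,
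$$
\Delta^\alpha=(\nabla^\alpha)^*\nabla^\alpha+\cB^{[p],\alpha}
=\Delta-i(A^\alpha)^{[p]}+i(\delta\alpha)-2i\nabla_\alpha+|\alpha|^2.
$$
\end{theorem}

\begin{proof}
Let $TX=\nabla_X\alpha$. Since $\nabla$ is torsion-free, $\cL_\alpha=\nabla_\alpha+T^{[p]}$ and $A^\alpha=T-T^*$. Put $P=i((\nabla_\alpha)^*-\nabla_\alpha)+|\alpha|^2$. The local identity \eqref{eq:expand} becomes
$$
\Delta^\alpha=\Delta+P-i(A^\alpha)^{[p]},
$$
while multiplying out gives $(\nabla^\alpha)^*\nabla^\alpha=\nabla^*\nabla+P$. Subtracting yields the first expression. The second follows from $(\nabla_\alpha)^*=-\nabla_\alpha+\delta\alpha$.
\end{proof}

\subsection{The magnetic Gallot--Meyer estimate}

The argument is that of Gallot and Meyer \cite{GM}. We use the Cauchy--Schwarz inequality where \cite{EGHP} uses a twistor operator.

\begin{theorem}[{\cite[Thm. 4.2]{EGHP}}]
Let $(M^n,g)$ be closed, $p\ge1$ and $\cB^{[p],\alpha}\ge K>0$. Then $\lambda^\alpha_{1,p}(M)\ge\frac{C}{C-1}K$, where $C=\max(p+1,n-p+1)$.
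\end{theorem}

\begin{proof}
We have $d^\alpha=\sum_je_j\wedge\nabla^\alpha_{e_j}$ and $\delta^\alpha=-\sum_je_j\lrcorner\nabla^\alpha_{e_j}$. Consider the components $(\nabla^\alpha_{e_j}\omega)_I$, where $I$ is an increasing multi-index of length $p$. Each component of $d^\alpha\omega$ is a signed sum of $p+1$ of them, all with $j\notin I$. Each component of $\delta^\alpha\omega$ is a signed sum of $n-p+1$ of them, all with $j\in I$. No pair $(j,I)$ occurs twice, so
$$
|d^\alpha\omega|^2+|\delta^\alpha\omega|^2\le C\,|\nabla^\alpha\omega|^2.
$$
For a first eigenform $\omega$ of $\Delta^\alpha$ with $\|\omega\|_2=1$, Theorem \ref{thm:bochner} now gives
$$
\lambda^\alpha_{1,p}(M)\ge\|\nabla^\alpha\omega\|_2^2+K\ge\frac{\lambda^\alpha_{1,p}(M)}{C}+K,
$$
which is the claim.
\end{proof}

\end{document}
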